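\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{{\bf u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Cw}{C_{\rm weak}}
\newcommand{\tg}{\widetilde\gamma}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A short proof of the Novotn\'y--Pokorn\'y theorems on vacuum regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the two theorems of Novotn\'y and Pokorn\'y on vacuum regions in renormalized solutions of the continuity equation. One solution is mollified, once, and a function of it serves as a test function in the pure transport equation. The resulting identity yields renormalization up to the boundary, strong continuity in time and the inclusion of vacuum sets.
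\end{abstract}

\section{Introduction}

We study the zero set of the density $\vr$ of a compressible fluid which moves with velocity $\vu$ in a bounded domain $\Omega\subset\Rd$, $d\ge2$, during a time interval $I=(0,T)$. If $\vu$ has only Sobolev regularity and $\Div\vu$ is unbounded, the continuity equation gives no positive lower bound for $\vr$. Novotn\'y and Pokorn\'y \cite{NP} proved two theorems which restrict the way vacuum can then appear. By the first, the indicator $s_\vr$ of the set $\{\vr=0\}$ solves the pure transport equation and is strongly continuous in time. By the second, a vacuum created by $\vr$ is shared by every sufficiently integrable solution $R\ge0$ of the continuity equation with the same velocity. We prove both theorems in their full generality.

The proof in \cite{NP} quotes the Friedrichs commutator lemma and applies it in three separate regularization arguments. The first renormalizes $R$, and is followed by a boundary cut-off based on the Hardy inequality \cite[Theorem 5]{NP}. The second, combined with truncation, the Arzel\`a--Ascoli theorem and a diagonal procedure, gives continuity in time \cite[Lemma 5]{NP}. In the third, both $R$ and $s_\vr$ are mollified to find the equation for their product \cite[Theorem 7]{NP}. The first two arguments are then applied again to this product.

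We replace this chain by one identity, Theorem \ref{key}. Three observations make this possible.
\begin{enumerate}
\item The function $s_\vr$ need not be mollified. It suffices to test the equation for a bounded transported quantity $s$ by $\varphi\,b(R_\ep)$, where $R_\ep$ is a mollification of $R$. The case $s=1$ renormalizes $R$. The case $s=s_\vr$ gives the equation for $s_\vr R$, already in renormalized form, because $s_\vr$ takes only the values $0$ and $1$.
\item The equation for $s$ allows test functions which do not vanish on $\partial\Omega$. If the mollifying kernel points into $\Omega$, there is no boundary layer to estimate.
\item Strong continuity in time needs no compactness argument. For an indicator it is equivalent to weak continuity. For $R$ it follows from conservation of mass, which says that $\sqrt{1+R}$ has constant $L^2$ norm.
\end{enumerate}

The individual tools are classical, and our contribution is the shorter route. The derivation of the equation for $s_\vr$ as a limit of renormalized equations is taken from \cite{NP}. The limit \eqref{limit} below, which we prove in a few lines, is the commutator computation of Friedrichs and of DiPerna and Lions \cite[Lemma II.1]{DL}, written with difference quotients as in \cite{AC}. The duality between the two equations and the passage from weak to strong continuity through norms also belong to the theory of \cite{DL}. Kernels pointing into the domain were used in the Friedrichs lemma by Blouza and Le Dret \cite{BL}. Mollification up to the boundary was applied to transport equations by Boyer \cite{Bo}, see also \cite[Chapter VI]{BF}; this is the closest earlier work as regards method. Later results on renormalization concern inflow and outflow boundaries \cite{KKNN}, \cite{CDIN} and, for divergence free fields on the torus, a wider range of exponents \cite{Hu}. No result from any of these works is assumed below.

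Section \ref{S2} recalls the notions of solution and Section \ref{S3} states the results. Section \ref{S4} contains two elementary lemmas. We prove the identity in Section \ref{S5} and deduce the vacuum theorems in Section \ref{S6}.

We close with the notation. We put $Q=I\times\Omega$, $[F]_0^\tau=F(\tau)-F(0)$ and
$$
D\varphi=\partial_t\varphi+\vu\cdot\nabla\varphi .
$$
The exponent conjugate to $p$ is $p'$, and $C^\infty(\overline Q)$ consists of restrictions of smooth functions on $\mathbb{R}^{1+d}$. We write $f\in\Cw(\overline I;L^\gamma(\Omega))$ if $f(t)$ is defined for all $t\in\overline I$, is bounded in $L^\gamma(\Omega)$, and $t\mapsto\int_\Omega f(t)\eta\dx$ is continuous for each $\eta\in L^{\gamma'}(\Omega)$. Statements of \cite{NP} are numbered as in the arXiv version.

\section{Notions of solution to the continuity and pure transport equations}\label{S2}

Let $\vu\in L^1(I;W^{1,1}(\Omega;\Rd))$. The two equations are
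\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0\quad\mbox{in }Q,\label{co}\\
\partial_t s+\vu\cdot\nabla s&=0\quad\mbox{in }Q,\label{tr}
\end{align}
and the renormalizing functions are
\begin{equation}\label{ren}
b\in C^1([0,\infty)),\qquad b'\in C_c([0,\infty)).
\end{equation}
We need the following notions from \cite[Definitions 1 and 2]{NP}.\footnote{We correct two evident misprints in the time integrated formulations: the time integrals end at $\tau$, and the transport identity contains the term $s\varphi\,\Div\vu$. They are used in this form in \cite[Section 8]{NP}.}

\begin{df}[Continuity equation]
Let $\vr\ge0$, and let $\vr$ and $\vr\vu$ be integrable on $Q$.
\begin{enumerate}
\item We call $\vr$ a {\em distributional solution} of \eqref{co} if $\int_Q\vr\,D\varphi\dx\dt=0$ for all $\varphi\in C_c^\infty(Q)$.
\item We call $\vr$ a {\em renormalized time integrated weak solution} of \eqref{co} if, for $b(\lambda)=\lambda$ and for every $b$ in \eqref{ren}, we have $b(\vr)\in\Cw(\overline I;L^1(\Omega))$ and
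\begin{equation}\label{C}
\Big[\int_\Omega b(\vr)\varphi\dx\Big]_0^\tau
=\int_0^\tau\!\!\int_\Omega\Big(b(\vr)D\varphi+\big(b(\vr)-\vr b'(\vr)\big)\varphi\,\Div\vu\Big)\dx\dt
\end{equation}
for all $\tau\in\overline I$ and $\varphi\in C^\infty(\overline Q)$.
\end{enumerate}
\end{df}

\begin{df}[Pure transport equation]
A bounded function $s\in\Cw(\overline I;L^1(\Omega))$ is a {\em time integrated weak solution} of \eqref{tr} if
\begin{equation}\label{T}
\Big[\int_\Omega s\varphi\dx\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega s\,\big(D\varphi+\varphi\,\Div\vu\big)\dx\dt
\end{equation}
for all $\tau\in\overline I$ and $\varphi\in C^\infty(\overline Q)$. A nonnegative solution is {\em renormalized} if $b(s)$ is again such a solution for every $b$ in \eqref{ren}.
\end{df}

\section{Main results}\label{S3}

\subsection{Properties of vacuum}

The first two statements are Theorems 1 and 2 of \cite{NP}, the second with slightly weaker hypotheses.

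\begin{thm}\label{t1}
Let $\Omega$ be a bounded domain, $1\le p,q\le\infty$ and $\vu\in L^p(I;W^{1,q}(\Omega;\Rd))$. Let $0\le\vr\in\Cw(\overline I;L^\gamma(\Omega))$, $\gamma>1$, be a renormalized time integrated weak solution of \eqref{co}, and put
$$
s_\vr(t,\cdot)=1_{\{x\in\Omega\,|\,\vr(t,x)=0\}}.
$$
Then $s_\vr\in C(\overline I;L^r(\Omega))$ for $1\le r<\infty$, and $s_\vr$ is a renormalized time integrated weak solution of \eqref{tr}. In particular, the measure of $\{\vr(t,\cdot)=0\}$ depends continuously on $t\in\overline I$.
\end{thm}

\begin{thm}\label{t2}
Let $\Omega$ be a bounded Lipschitz domain, and let $\vu$, $\vr$ be as in Theorem \ref{t1}. Let
$$
1\le\alpha,\beta\le\infty,\qquad \frac1\alpha+\frac1p\le1,\qquad\frac1\beta+\frac1q\le1,\qquad\tg>1,
$$
and let
\begin{equation}\label{clR}
0\le R\in L^\infty(I;L^{\tg}(\Omega))\cap L^\alpha(I;L^\beta(\Omega))
\end{equation}
be a distributional solution of \eqref{co} with the same velocity. After a change of $R$ on a null set of times, the following holds.
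\begin{enumerate}
\item $R\in\Cw(\overline I;L^{\tg}(\Omega))\cap C(\overline I;L^r(\Omega))$ for $1\le r<\tg$, and $R$ is a renormalized time integrated weak solution of \eqref{co}.
\item $s_\vr R\in C(\overline I;L^r(\Omega))$ for $1\le r<\tg$, and $s_\vr R$ is a renormalized time integrated weak solution of \eqref{co}. In particular,
\begin{equation}\label{mass}
\int_\Omega(s_\vr R)(t)\dx=\int_\Omega(s_\vr R)(0)\dx\qquad\mbox{for all }t\in\overline I.
\end{equation}
\item If $\vr(0,\cdot)>0$ a.e., then $\{\vr(t,\cdot)=0\}\subset\{R(t,\cdot)=0\}$ up to a null set, for every $t\in\overline I$.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Corollaries 1 and 2]{NP}}]\label{cor}
Let $\Omega$, $\vu$, $\vr$ be as in Theorem \ref{t2}, with $\vr(0,\cdot)>0$ a.e.
\begin{enumerate}
\item If $R$ is as in Theorem \ref{t2} and $R(\tau,\cdot)>0$ a.e., then $\vr(\tau,\cdot)>0$ a.e.
\item Let $\vu$ be independent of time. Suppose that on some interval $(0,T')$ there is a distributional solution $R$ of class \eqref{clR} with $R(\tau,\cdot)>0$ a.e. for one $\tau\in(0,T')$. Then $\vr(t,\cdot)>0$ a.e. for every $t\in\overline I$.
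\end{enumerate}
\end{cor}

\begin{rmk}
In \cite[Theorem 2]{NP} it is also assumed that $(q,\beta)\ne(1,\infty)$ and that $\vu$ has zero trace. We use neither condition. The hypothesis on $\vr$ does contain a boundary condition: \eqref{C} with $b=1$ is the weak form of $\vu\cdot{\bf n}=0$. That this condition suffices is stated without proof in \cite[Remark 1]{NP}.
\end{rmk}

\subsection{A relation between the continuity and pure transport equations}

All assertions about $R$ will be read off from the next theorem.

\begin{thm}\label{key}
Let $\Omega$ be a bounded Lipschitz domain, $1\le p,q\le\infty$, $\tg>1$ and $\vu\in L^p(I;W^{1,q}(\Omega;\Rd))$. Let
$$
0\le R\in\Cw(\overline I;L^{\tg}(\Omega))\cap L^{p'}(I;L^{q'}(\Omega))
$$
be a distributional solution of \eqref{co}, and let $s$ be a bounded time integrated weak solution of \eqref{tr}. Then
\begin{equation}\label{K}
\Big[\int_\Omega s\,b(R)\varphi\dx\Big]_0^\tau
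=\int_0^\tau\!\!\int_\Omega s\Big(b(R)D\varphi+\big(b(R)-Rb'(R)\big)\varphi\,\Div\vu\Big)\dx\dt
\end{equation}
for all $\tau\in\overline I$, all $\varphi\in C^\infty(\overline Q)$ and all $b\in C^1([0,\infty))$ with bounded derivative.
\end{thm}

\subsection{Application to the Navier--Stokes equations}

Let $(\vr,\vu)$ be a renormalized weak solution of the compressible Navier--Stokes equations in the sense of \cite[Definition 3]{NP}. By that definition it satisfies the hypotheses of Theorem \ref{t1} with $p=q=2$. On a Lipschitz domain, Theorem \ref{t2} and Corollary \ref{cor} therefore apply to every distributional solution $0\le R\in L^\infty(I;L^{\tg}(\Omega))\cap L^2(Q)$. This is \cite[Corollary 3]{NP}.

\section{Preliminaries}\label{S4}

Both lemmas are standard.

\begin{lem}\label{weak}
Let $0\le R\in L^\infty(I;L^{\tg}(\Omega))$, $\tg>1$, be a distributional solution of \eqref{co}. After a change on a null set of times, $R\in\Cw(\overline I;L^{\tg}(\Omega))$, $R(t)\ge0$ for every $t$, and
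\begin{equation}\label{eta}
\Big[\int_\Omega R\eta\dx\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega R\vu\cdot\nabla\eta\dx\dt
\qquad\mbox{for all }\tau\in\overline I,\ \eta\in C_c^\infty(\Omega).
\end{equation}
\end{lem}

\begin{proof}
The function $t\mapsto\int_\Omega R\eta\dx$ has the weak derivative $\int_\Omega R\vu\cdot\nabla\eta\dx\in L^1(I)$. Let $F_\eta$ be its continuous representative on $\overline I$. It is linear in $\eta$ and nonnegative for $\eta\ge0$. The bound $|F_\eta(t)|\le C\|\eta\|_{L^{\tg'}(\Omega)}$ holds for a.e. $t$, hence for every $t$. Since $\tg'<\infty$, we have $F_\eta(t)=\int_\Omega\widetilde R(t)\eta\dx$ with $\widetilde R(t)\ge0$ bounded in $L^{\tg}(\Omega)$. By density $\widetilde R$ is weakly continuous. Taking a countable dense family of $\eta$, we see that $\widetilde R(t)=R(t)$ for a.e. $t$.
\end{proof}

\begin{lem}\label{shift}
Let $1\le p,q\le\infty$, $f\in L^{p'}(I;L^{q'}(\Rd))$ and $h\in L^p(I;L^q(\Rd))$. Then
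$$
f(t,x+a)\,h(t,x+c)\to f(t,x)\,h(t,x)\quad\mbox{in }L^1(I\times\Rd)\quad\mbox{as }(a,c)\to(0,0).
$$
\end{lem}

\begin{proof}
By symmetry between $f$ and $h$ we may assume $q<\infty$. At a.e. fixed time, the $L^1(\Rd)$ norm of the difference is at most
$$
\|f\|_{L^{q'}}\|h(\cdot+c)-h(\cdot+a)\|_{L^q}+\|(fh)(\cdot+a)-fh\|_{L^1},
$$
which tends to zero by continuity of translations. The same norm is at most $2\|f(t)\|_{L^{q'}}\|h(t)\|_{L^q}\in L^1(I)$, so dominated convergence applies.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{S5}

\paragraph{Step 1. Mollification.}
For each point of $\overline\Omega$ there are an open neighbourhood $U$ and a closed ball $B$ such that
\begin{equation}\label{cone}
x+\ep z\in\Omega\qquad\mbox{for all }x\in U\cap\overline\Omega,\ z\in B,\ 0<\ep\le1 .
\end{equation}
This is clear at an interior point. Near a boundary point, $\Omega$ is the region above the graph of an $L$-Lipschitz function. There we take $U$ small, and $B$ close to the origin inside the cone $\{(z',z_d)\,|\,z_d>L|z'|\}$. Identity \eqref{K} is linear in $\varphi$. By a partition of unity we may thus assume that $\varphi(t,x)=0$ for $x$ outside a compact subset of one such $U$. Put $Q_U=I\times(U\cap\Omega)$.

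Functions given on $\Omega$, including the function $\nabla\vu$, are extended by zero. Fix a smooth $j\ge0$ supported in $B$ with $\int j\dz=1$, and set
$$
R_\ep(t,x)=\int_B R(t,x+\ep z)j(z)\dz=\int_\Omega R(t,y)\eta_x(y)\dy,
\qquad \eta_x(y)=\frac1{\ep^{d}}\,j\Big(\frac{y-x}\ep\Big).
$$
As $R$ is weakly continuous, $R_\ep\ge0$ and $\nabla R_\ep$ are continuous on $\overline I\times\Rd$. By \eqref{cone}, the open set $\{x\,|\,x+\ep B\subset\Omega\}$ contains $U\cap\overline\Omega$. For $x$ in this open set we may take $\eta=\eta_x$ in \eqref{eta}. Hence $R_\ep(\cdot,x)$ is absolutely continuous, and
\begin{equation}\label{der}
\begin{aligned}
\partial_tR_\ep(t,x)&=\frac1\ep\int_B(R\vu)(t,x+\ep z)\cdot\nabla j(z)\dz,\\
\nabla R_\ep(t,x)&=-\frac1\ep\int_B R(t,x+\ep z)\nabla j(z)\dz .
\end{aligned}
\end{equation}

\paragraph{Step 2. The material derivative of $R_\ep$.}
For $x\in U\cap\Omega$ and $z\in B$, the segment from $x$ to $x+\ep z$ lies in $\Omega$. So \eqref{der} gives, a.e. in $Q_U$,
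\begin{align*}
DR_\ep(t,x)&=\int_B R(t,x+\ep z)\,\frac{\vu(t,x+\ep z)-\vu(t,x)}{\ep}\cdot\nabla j(z)\dz\\
&=\sum_{i,k=1}^d\int_B\int_0^1R(t,x+\ep z)\,\partial_ku_i(t,x+\theta\ep z)\,z_k\,\partial_ij(z)\,{\rm d}\theta\dz .
\end{align*}
By Lemma \ref{shift}, the product of the first two factors tends to $R\,\partial_ku_i$ in $L^1(I\times\Rd)$, uniformly in $z$ and $\theta$. Since $\int z_k\partial_ij\dz=-\delta_{ik}$, we obtain
\begin{equation}\label{limit}
DR_\ep\to-R\,\Div\vu\quad\mbox{in }L^1(Q_U)\quad\mbox{as }\ep\to0 .
\end{equation}

\paragraph{Step 3. Testing the equation for $s$.}
Let $\psi=\varphi\,b(R_\ep)$. By Step 1, $\psi$ and $\nabla\psi$ are continuous, and $\partial_t\psi\in L^1(I\times W)$ for a neighbourhood $W$ of $\overline\Omega$. Extend $\psi$ by $\psi(0,\cdot)$ for $t<0$ and by $\psi(T,\cdot)$ for $t>T$. Its standard smooth approximations $\psi_n$ satisfy $\psi_n\to\psi$ and $\nabla\psi_n\to\nabla\psi$ uniformly on $\overline Q$, and $\partial_t\psi_n\to\partial_t\psi$ in $L^1(Q)$. Since $s$ is bounded, $\psi$ is therefore admissible in \eqref{T}. With $h=D\varphi+\varphi\,\Div\vu\in L^p(I;L^q(\Omega))$, this gives
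\begin{equation}\label{approx}
\Big[\int_\Omega s\,b(R_\ep)\varphi\dx\Big]_0^\tau
=\int_0^\tau\!\!\int_\Omega s\,\Big(b(R_\ep)\,h+\varphi\,b'(R_\ep)\,DR_\ep\Big)\dx\dt .
\end{equation}

Now let $\ep\to0$, and recall that $b$ is Lipschitz. The left-hand side converges because $R_\ep(t)\to R(t)$ in $L^1(\Omega)$ for every $t\in\overline I$. Lemma \ref{shift} with $c=0$ gives $(R_\ep-R)h\to0$, and hence $b(R_\ep)h\to b(R)h$, in $L^1(Q)$. Finally, $b'(R_\ep)$ is bounded and tends to $b'(R)$ in measure, so \eqref{limit} gives
$$
\varphi\,b'(R_\ep)DR_\ep\to-\varphi\,Rb'(R)\,\Div\vu\quad\mbox{in }L^1(Q).
$$
Thus \eqref{approx} tends to \eqref{K}. \qed

\section{Proof of the main results}\label{S6}

\subsection{Proof of Theorem \ref{t1}}

Take $b_k(\lambda)=(\max\{1-k\lambda,0\})^2$ in \eqref{C}. These functions belong to \eqref{ren}, and $|b_k(\lambda)|\le1$, $|\lambda b_k'(\lambda)|\le1$. As $k\to\infty$, we have $b_k(\lambda)\to1_{\{0\}}(\lambda)$ and $\lambda b_k'(\lambda)\to0$ for each $\lambda\ge0$. By dominated convergence, $s_\vr$ satisfies \eqref{T} for every $\tau\in\overline I$.

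It follows that $t\mapsto\int_\Omega s_\vr(t)\eta\dx$ is continuous for $\eta\in C_c^\infty(\Omega)$, and by density for $\eta\in L^1(\Omega)$. Since $s_\vr$ takes only the values $0$ and $1$,
$$
\int_\Omega|s_\vr(t)-s_\vr(\tau)|^r\dx=\int_\Omega\big(s_\vr(t)-s_\vr(\tau)\big)\big(1-2s_\vr(\tau)\big)\dx\to0\quad\mbox{as }t\to\tau .
$$

Equation \eqref{C} with $b=1$ says that the constant $1$ satisfies \eqref{T}. Hence so does $b(s_\vr)=b(0)+(b(1)-b(0))s_\vr$ for every $b$, and $s_\vr$ is renormalized. \qed

\subsection{Proof of Theorem \ref{t2} and Corollary \ref{cor}}

Choose the representative of $R$ given by Lemma \ref{weak}. Since $\alpha\ge p'$, $\beta\ge q'$ and $Q$ is bounded, $R$ satisfies the hypotheses of Theorem \ref{key}. We have just seen that both $s=1$ and $s=s_\vr$ are admissible there.

\paragraph{Statement 1.}
With $s=1$, identity \eqref{K} is \eqref{C} for $R$, for every $b\in C^1([0,\infty))$ with bounded derivative. Only the continuity in time remains to be shown. Put $w=\sqrt{1+R}$. The choice $b(\lambda)=\lambda$, $\varphi=1$ shows that
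$$
\|w(t)\|_{L^2(\Omega)}^2=|\Omega|+\int_\Omega R(t)\dx
$$
is constant. The choice $b(\lambda)=\sqrt{1+\lambda}$, $\varphi=\eta(x)\in C_c^\infty(\Omega)$ then shows that $w$ is weakly continuous in $L^2(\Omega)$. Weak convergence together with convergence of norms is strong convergence, so $w\in C(\overline I;L^2(\Omega))$. Therefore $R=w^2-1$ belongs to $C(\overline I;L^1(\Omega))$, and so does $b(R)$ for every Lipschitz $b$. Interpolation with the bound in $L^{\tg}(\Omega)$ gives $R\in C(\overline I;L^r(\Omega))$ for $1\le r<\tg$.

\paragraph{Statement 2.}
Put $Z=s_\vr R$. Theorem \ref{t1}, Statement 1 and the H\"older inequality give $Z\in C(\overline I;L^r(\Omega))$ for $1\le r<\tg$. The same then holds for $b(Z)$ with $b$ Lipschitz. Since \eqref{C} is linear in $b$ and holds for constant $b$, it suffices to verify it for $Z$ when $b(0)=0$. In that case
$$
b(Z)=s_\vr\,b(R),\qquad Zb'(Z)=s_\vr\,Rb'(R),
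$$
so \eqref{C} for $Z$ is exactly \eqref{K} with $s=s_\vr$. The choice $b(\lambda)=\lambda$, $\varphi=1$ gives \eqref{mass}.

\paragraph{Statement 3.}
If $\vr(0,\cdot)>0$ a.e., the right-hand side of \eqref{mass} is zero. The nonnegative function $(s_\vr R)(t)$ then vanishes a.e., for every $t$. This proves Theorem \ref{t2}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The first claim is immediate from Statement 3. For the second, suppose that $\vr(t_0,\cdot)>0$ a.e., and let $0<\delta\le\tau$ with $t_0+\delta\le T$. As $\vu$ does not depend on time, Theorem \ref{t2} applies on $(0,\delta)$ to $t\mapsto\vr(t_0+t)$ and $t\mapsto R(\tau-\delta+t)$. It gives $\vr(t_0+\delta,\cdot)>0$ a.e. Starting from $t_0=0$, we reach any $t\in\overline I$ in finitely many steps.
\end{proof}

\begin{rmk}
A parenthesis in \cite[Theorem 2]{NP} explains the hypothesis on $\vr$ by referring only to test functions in $C_c^\infty(Q)$. For $\vu\in L^p(I;W_0^{1,q}(\Omega;\Rd))$, as assumed there, our argument covers this reading too.

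Indeed, $s=1$ then satisfies \eqref{T} by the divergence theorem. Allow a right-hand side $g\in L^1(Q)$ in the equation for $R$. This adds $\int_0^\tau\int_\Omega g\eta\dx\dt$ to \eqref{eta}, the mollification $g_\ep$ to $\partial_tR_\ep$, the function $g$ to the limit \eqref{limit}, and $s\varphi b'(R)g$ to the right-hand integrand of \eqref{K}. In the proof of Statement 1 the mass is now continuous rather than constant, which is enough.

Apply this to the bounded function $R=b(\vr)$, with $b\ge0$ in \eqref{ren} and $g=(b(\vr)-\vr b'(\vr))\Div\vu$. It shows that $b(\vr)$ has a representative in $C(\overline I;L^1(\Omega))$ for which \eqref{C} holds. Truncations of this type tend to $\vr$ in $L^\infty(I;L^1(\Omega))$, because $\gamma>1$. So $\vr$ has a strongly continuous representative, and by weak continuity this is $\vr$ itself. Hence $b(\vr)$ is its own continuous representative. Adding constants, we obtain \eqref{C} for every $b$ in \eqref{ren}, and this is all that we used about $\vr$.
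\end{rmk}

\end{document}
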